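\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inf}{\operatorname{Inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Percolation of Darkness in\\ Gaussian Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vectors of $k$ independent isotropic Gaussian random waves on $\R^d$, with $d>k$. The basic example is a complex wave in space, whose nodal set is a tangle of vortex lines. Our main result is that, for every $\eps>0$, the region where the amplitude is below $\eps$ has almost surely an unbounded component. In particular, the percolation threshold of three-dimensional band-limited speckle is exactly zero. The result covers every band of wavenumbers of positive width, however narrow, as well as Berry's monochromatic model when $d\ge k+2$. For Berry's model in every dimension $d>k$, we prove that the dark region crosses large annuli with probability tending to one, and that the diameters of nodal components have at least a polynomial tail. A theorem of Borsuk--Ulam type takes the place of planar duality. It is combined with a sharpness argument that uses neither positive correlations nor monotonicity in the field.
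\end{abstract}

\section{Introduction}

This paper studies the large-scale connectivity of Gaussian random waves near their nodal sets, when these sets have codimension larger than one. Our starting point is the work of Nourdin, Peccati and Rossi \cite{NPR}, who determined the fluctuations of the number of \emph{phase singularities} of Berry's complex wave in the plane. In space, phase singularities are no longer points. They form curves, called \emph{vortex lines}, and the central question becomes how far these curves extend. Local statistics, such as number or length, do not answer it.

Physicists predict that some vortex lines are infinite. Our main result, Theorem \ref{t:main}, proves a thickened form of this prediction: the region where the intensity lies below a positive threshold percolates, however small the threshold. The same is true in every codimension, as soon as the nodal set has positive dimension. We know of no earlier result of this kind in codimension larger than one.

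\medskip
\noindent{\bf Some conventions.} We write $\Lambda_R=[-R,R]^d$, and $|\cdot|$, $|\cdot|_\infty$ for the Euclidean and maximum norms. A \emph{continuum} is a compact connected set. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the law of the field and on a fixed level $\eps$, but never on the scales $r,R,L$. The same applies to the meaning of ``large''.

\subsection{Random waves and their dark sets}

Let $f$ be a centered, stationary, isotropic Gaussian field on $\R^d$ with unit variance and covariance
\[
K(x)=\E[f(0)f(x)]=\int_{\R^d}e^{i\langle\xi,x\rangle}\,\mu(d\xi).
\]
We always assume that the spectral measure $\mu$ has finite moments of all orders, so that $f$ is smooth. \emph{Berry's model} \cite{B77,B02} is the case in which $\mu$ is uniform on the unit sphere. The \emph{band-limited wave} with parameter $a\in[0,1)$ is the case in which $\mu$ is uniform on the shell $\{a\le|\xi|\le1\}$.

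Let $\psi=(f_1,\dots,f_k)$ consist of $k$ independent copies of $f$. For $k=2$ this is the complex wave $f_1+if_2$. The \emph{nodal set} and the \emph{dark set} at level $\eps>0$ are
\[
\mathcal Z=\{x:\psi(x)=0\},\qquad D_\eps=\{x:|\psi(x)|<\eps\}.
\]
For $0<r<R$ we put
\[
p_\eps(r,R)=\P\big(\text{a path in $D_\eps$ joins $\Lambda_r$ to $\partial\Lambda_R$}\big).
\]
We use two hypotheses. In each, the exponent $\alpha>0$ may be arbitrarily small.
\begin{itemize}
\item[\bf (A)] $|K(x)|\le C|x|^{-\alpha}$.
\item[\bf (B)] $K=q*q$ for a real even function $q\in L^2(\R^d)$ with $\int_{|x|>L}q^2\le CL^{-\alpha}$ for $L\ge1$.
\end{itemize}
By Cauchy--Schwarz, (B) implies (A) with exponent $\alpha/2$. We may therefore decrease $\alpha$ and use a single exponent $\alpha\le1$ in both. No sign condition is imposed on $K$ or $q$, and neither needs to be integrable.

Under (B), the function $q$ is smooth, $\|q\|_2=1$, and all derivatives of $q$ are in $L^2$. We then realize the field as $\psi=q*W$, where $W$ is an $\R^k$-valued white noise.

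\subsection{Predictions for the vortex tangle}\label{ss:phys}

Take $d=3$ and $k=2$. Berry and Dennis \cite{BD} computed the mean density and the curvature statistics of the vortex lines. Their global structure is known mainly from simulations and field-theoretic arguments \cite{ODFP,TD,NC}. These indicate that the lines resemble random walks at large scales, and that a positive fraction of their length belongs to infinite lines. The same picture appeared earlier in the theory of cosmic strings \cite{VV}.

A related question concerns the \emph{speckle potential} $|\psi|^2$. A classical particle of energy $\eps^2$ is confined to the closure of $D_\eps$. The quantity
\[
\eps_c=\inf\{\eps>0: D_\eps\text{ has a.s.\ an unbounded component}\}
\]
thus gives the least energy at which transport is geometrically possible. Simulations of three-dimensional speckle \cite{PGMP} found an extremely small threshold. An infinite vortex line would force $\eps_c=0$.

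\subsection{Main results}

\begin{theorem}\label{t:main}
Assume {\rm (B)} and $1\le k<d$. Almost surely, for every $\eps>0$, the dark set $D_\eps$ has an unbounded connected component. In other words, $\eps_c=0$.
\end{theorem}

The condition $k<d$ says exactly that $\mathcal Z$ has positive dimension. Our second result needs only (A), so it also applies to singular spectral measures.

\begin{theorem}\label{t:second}
Assume {\rm (A)} and $1\le k<d$, and set $\kappa=1+d/\alpha$. There is $b<\infty$ such that the following hold for every $\eps>0$ and every large integer $R$.
\begin{itemize}
\item[\rm (i)] $p_\eps(R,2R)\ge1-\exp(-c\sqrt{\log R})$.
\item[\rm (ii)] With probability at least $1-1/R$, any two points of $\Lambda_R$ are joined by a path in $D_\eps\cup(J+\Lambda_1)$, for some set $J\subset\Z^d\cap\Lambda_{4dR}$ with at most $(\log R)^\kappa$ elements. The set $J$ may depend on the two points.
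\item[\rm (iii)] With probability at least $R^{-b}$, the nodal set $\mathcal Z$ has a component of diameter at least $R$ that meets $\Lambda_1$.
\end{itemize}
\end{theorem}

Part (iii) concerns the vortex lines themselves. It shows that they never form a gas of small loops with exponential tails.

\subsection{Application to band-limited and monochromatic random waves}

\begin{corollary}\label{c:waves}
One has $\eps_c=0$ for each of the following fields:
\begin{itemize}
\item[\rm (a)] the band-limited wave, for every $a\in[0,1)$ and every $d>k$;
\item[\rm (b)] the Bargmann--Fock field, $K(x)=e^{-|x|^2/2}$, for every $d>k$;
\item[\rm (c)] Berry's model, for every $d\ge k+2$.
\end{itemize}
Moreover, Theorem \ref{t:second} holds for Berry's model whenever $d>k$.
\end{corollary}

\begin{proof}
If $\mu$ has a density $\rho$, we take for $q$ the normalized Fourier transform of $\sqrt\rho$. In case (b) this is a Gaussian function. For $\lambda>-1$, the Fourier transform of $(1-|\xi|^2)_+^\lambda$ on $\R^n$ is a multiple of
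\[
|x|^{-n/2-\lambda}J_{n/2+\lambda}(|x|)=O\big(|x|^{-(n+1)/2-\lambda}\big).
\]
Taking $\lambda=0$ gives (B) with $\alpha=1$ in case (a).

In case (c), restrict the field to a hyperplane, which has dimension $n=d-1>k$. The restriction is isotropic, with spectral density proportional to $(1-|\xi|^2)_+^{-1/2}$. Taking $\lambda=-1/4$ gives (B) with $\alpha=1/2$, and Theorem \ref{t:main} applies inside the hyperplane. Finally, Berry's model satisfies (A), because $K(x)=O(|x|^{-(d-1)/2})$.
\end{proof}

\begin{remark}
Two questions remain open. First, we do not prove that $\mathcal Z$ itself has an unbounded component. Second, we do not prove $\eps_c=0$ for the exactly monochromatic complex wave in $\R^3$. For that field we obtain only Theorem \ref{t:second}, although Corollary \ref{c:waves} covers every band $[a,1]$ with $a<1$.
\end{remark}

\subsection{Further related work}

\noindent{\bf Nodal statistics.} Variance asymptotics and central limit theorems for the planar Berry model were proved in \cite{NPR}. The total length of the vortex lines in space was studied in \cite{DEL}. See \cite{DNPR,ST} for waves on manifolds. These works rely on Wiener chaos expansions and the Kac--Rice formula, and concern integrals of local quantities.

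\medskip
\noindent{\bf Percolation in codimension one.} The percolation picture for planar nodal domains was proposed in \cite{BS}. Crossing estimates and the identification of the critical level were first obtained for positively correlated fields \cite{BG,RV,MV}. Muirhead, Rivera and Vanneuville \cite{MRV} proved that the critical level is zero without positive correlations, in particular for Berry's model. Their crossing estimates and planar duality give the case $k=1$ of Theorem \ref{t:main}, after restriction to a plane. This is the closest earlier result, and our theorem extends it to arbitrary codimension under (B). For $d\ge3$, unbounded nodal hypersurfaces were constructed in \cite{DRRV} for positively correlated fields with fast decay.

\medskip
\noindent{\bf Sharpness in higher dimensions.} Sharp phase transitions for excursion sets $\{f\ge u\}$ were established for the Gaussian free field in \cite{DGRS}, and for several classes of smooth fields in \cite{DM,Sev,Mui}.

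\section{Outline of the paper}

\subsection{On the proofs of the main results}

The proof of Theorem \ref{t:main} has four steps.

\medskip
\noindent\emph{Step 1: topology.} Take $k+1$ independent copies of $\psi$, and form their linear combinations $\psi_\omega$ with coefficient vector $\omega\in\mathbb S^k$. Each $\psi_\omega$ has the law of $\psi$. A deterministic argument shows that, for some $\omega$, the nodal set of $\psi_\omega$ crosses $\Lambda_R$. The dark set then crosses for all nearby $\omega$. A union bound gives a crossing probability of at least $c(\log R)^{-k/2}$.

\medskip
\noindent\emph{Step 2: small boxes are connected far.} At scale $R$, the field is uniformly close to one whose range of dependence is a power of $\log R$. For the latter, a decision tree inequality shows that connection probabilities cannot be small without being far too small for Step 1. A concentration estimate then shows that most boxes of size $r=\exp((\log R)^\gamma)$ are connected to distance $R^2$. Here $\gamma>0$ is as small as we wish.

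\medskip
\noindent\emph{Step 3: nearby clusters merge.} Two dark clusters that visit the same box of size $r$ can be joined by darkening the field at $(\log r)^\kappa$ places. We do this by shrinking the white noise, at a probabilistic cost $\exp((\log r)^C)$. Consequently, two clusters that are adjacent in many more boxes than this must merge at a slightly higher level.

\medskip
\noindent\emph{Step 4: induction on scales.} A mass transport argument shows that a typical cluster of diameter $R$ visits at least $\sqrt R$ of the well-connected boxes from Step 2. By Step 3, it reaches distance $R^2$ at a slightly higher level. The increases in level and the losses in probability are summable along $R,R^2,R^4,\dots$

\subsection{Further comparison with previous work}

\begin{itemize}
\item[(i)] The results quoted in codimension one start from planar self-duality. For $k\ge2$, planar sections of $\mathcal Z$ are discrete and give no information. Lemma \ref{l:top} is the replacement. It is a version of Lebesgue's covering theorem \cite{HW} twisted by the Borsuk--Ulam theorem; see \cite{Kar} for related covering theorems.

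\item[(ii)] Step 2 adapts known tools. The use of the OSSS inequality \cite{OSSS} follows \cite{DRT}, and \cite{MV,DM} in the Gaussian setting. Proposition \ref{p:conc} follows the superconcentration arguments of \cite{Cha,MRV}, combined with the averaging device of \cite{BKS}.

\item[(iii)] Merging ubiquitous clusters by a small increase of the parameter is an idea of \cite{BT}. Bridges with few gaps were used for this purpose in \cite{DGRS}. Our events are not monotone in $\psi$, and band-limited fields admit no compactly supported modification. We therefore obtain bridges from Gaussian isoperimetry, and we replace finite energy arguments by the multiplicative darkening of Section \ref{s:bridge}.
\end{itemize}

\subsection{Plan}

Section \ref{s:lip} contains general facts on Lipschitz functionals of $\psi$. Steps 1, 2 and 3 are carried out in Sections \ref{s:top}, \ref{s:osss} and \ref{s:bridge}. Section \ref{s:proofs} contains Step 4 and the proofs of the main results. The proof of Theorem \ref{t:second}(iii) is in Appendix A. From now on, $k<d$ and (A) are assumed.

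\section{Lipschitz functionals of the field}\label{s:lip}

\subsection{Suprema and approximation}

\begin{lemma}\label{l:sup}
Let $g$ be a continuous centered Gaussian field on a unit cube, with values in $\R^m$. Suppose that $\E|g(x)|^2\le\sigma^2\le C_0$ and $\E|g(x)-g(y)|^2\le C_0|x-y|^2$. Then
\[
\P(\sup|g|\ge t)\le e^{-t^2/(8\sigma^2)}\qquad\text{for }t\ge C\sqrt\sigma,
\]
where $C$ depends only on $d$, $m$ and $C_0$.
\end{lemma}

\begin{proof}
Dudley's bound gives $\E\sup|g|\le C\sigma\sqrt{\log(C/\sigma)}\le C\sqrt\sigma$. Now apply the Borell--TIS inequality. Both results are in \cite{AT}.
\end{proof}

In particular, for $R\ge1$ and $t>0$,
\begin{equation}\label{e:sup}
\P\Big(\sup_{\Lambda_R}\big(|\psi|+|\nabla\psi|+|\nabla^2\psi|\big)\ge t\Big)\le CR^de^{-ct^2}.
\end{equation}

We call $F:C(\R^d,\R^k)\to\R$ a \emph{Lipschitz functional} if $|F(v)-F(w)|\le\sup_\Lambda|v-w|$ for some cube $\Lambda$ and all $v,w$. The main example is
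\[
T_{r,R}(v)=\inf_\pi\,\max_{x\in\pi}|v(x)|,
\]
where $\pi$ runs over the paths in $\Lambda_R$ from $\Lambda_r$ to $\partial\Lambda_R$. We omit the argument when it is $\psi$. Thus $p_\eps(r,R)=\P(T_{r,R}<\eps)$.

We call $F$ \emph{regular} if $F(v)=G(v(x_1),\dots,v(x_N))$, where $G$ is smooth and $\sum_i|\nabla_iG|\le1$. To a regular $F$ we attach the measures
\[
\nu_v=\sum_{i=1}^N\big|\nabla_iG(v(x_1),\dots,v(x_N))\big|\,\delta_{x_i},\qquad \nu_v(\R^d)\le1.
\]
The derivative of $F$ at $v$ in a direction $h$ is bounded in absolute value by $\int|h|\,d\nu_v$.

\begin{lemma}\label{l:approx}
Every Lipschitz functional is a pointwise limit of regular ones.
\end{lemma}

\begin{proof}
Let $(\varphi_i)$ be a partition of unity on $\Lambda$, with $\varphi_i$ supported in a small ball around $x_i$. The function $(v_i)\mapsto F(\sum_iv_i\varphi_i)$ is $1$-Lipschitz for the norm $\max_i|v_i|$. Any mollification $G$ of it therefore satisfies $\sum_i|\nabla_iG|\le1$. Let the mesh and the mollification radius tend to zero.
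\end{proof}

\subsection{Concentration of averages}

\begin{proposition}\label{p:conc}
Let $F$ be a Lipschitz functional and $r\ge2$. Let $\bar F$ be the average of $F(\psi(\cdot+z))$ over $z\in\Z^d\cap\Lambda_r$, and let $m$ be a median of $\bar F$. Then
\[
\P(|\bar F-m|\ge t)\le Ce^{-ct\sqrt{\log r}},\qquad t>0,
\]
with constants independent of $F$.
\end{proposition}

\begin{proof}
A Poincar\'e inequality with constant $\lambda$ implies exponential concentration at scale $\sqrt\lambda$ \cite[Section 3.1]{Led}. It is therefore enough to prove that
\begin{equation}\label{e:poinc}
\var\big(g(\bar F)\big)\le\frac C{\log r}\,\E\big[g'(\bar F)^2\big]
\end{equation}
for bounded $C^1$ functions $g$ with bounded derivative. By Lemma \ref{l:approx} we may assume that $F$ is regular.

Let $\bar\nu(B)$ be the average of $\nu_{\psi(\cdot+z)}(B-z)$ over the same set of $z$. This defines a random measure of mass at most one. Partition $\R^d$ into half-open cubes $B$ of side $\lceil\sqrt r\rceil$. A point belongs to $B-z$ for at most $\lceil\sqrt r\rceil^d$ values of $z$. By stationarity,
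\begin{equation}\label{e:deloc}
\E\,\bar\nu(B)\le Cr^{-d/2}.
\end{equation}

Put $Y_B=|g'(\bar F)|\,\bar\nu(B)$. Let $Y_B^\tau$ be the same variable for the field $\tau\psi+\sqrt{1-\tau^2}\,\psi'$, where $\psi'$ is an independent copy of $\psi$. The Gaussian covariance identity (see \cite{Cha}) gives
\[
\var\big(g(\bar F)\big)\le\int_0^1\sum_{B,B'}\ \sup_{x\in B,\,y\in B'}|K(x-y)|\ \E[Y_BY_{B'}^\tau]\,d\tau .
\]
By (A), pairs of cubes with disjoint closures contribute at most $Cr^{-\alpha/2}\E[g'(\bar F)^2]$.

For the other pairs we use $|K|\le1$ and hypercontractivity, in the form $\E[Y_BY^\tau_{B'}]\le\|Y_B\|_{1+\tau}\|Y_{B'}\|_{1+\tau}$. Since $\bar\nu(B)\le1$, H\"older's inequality gives
\[
\|Y_B\|_{1+\tau}^2\le\E\big[g'(\bar F)^2\bar\nu(B)\big]\,\big(\E\,\bar\nu(B)\big)^{\frac{1-\tau}{1+\tau}}.
\]
Sum over $B$ and use \eqref{e:deloc}. These pairs contribute at most
\[
C\,\E[g'(\bar F)^2]\int_0^1r^{-d(1-\tau)/4}\,d\tau,
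\]
and \eqref{e:poinc} follows.
\end{proof}

\begin{corollary}\label{c:boost}
For $\eps>0$, $r\ge2$ and $R\ge4r$,
\[
p_\eps(r,2R)\,\big(1-p_{2\eps}(3r,R)\big)\le Ce^{-c\sqrt{\log r}}.
\]
\end{corollary}

\begin{proof}
For $F=T_{2r,R+r}$ we have $T_{3r,R}\le\bar F\le T_{r,2R}$. The left-hand side is thus at most $\P(\bar F<\eps)\,\P(\bar F\ge2\eps)$. One of these two events is contained in $\{|\bar F-m|\ge\eps/2\}$.
\end{proof}

\section{A topological crossing estimate}\label{s:top}

\begin{lemma}\label{l:top}
Let $I=[-1,1]^{k+1}$, and let $M$ be a continuous map from $I$ to the real $k\times(k+1)$ matrices. Then there is $\omega\in\mathbb S^k$ such that $\{x\in I:M(x)\omega=0\}$ contains a continuum joining two opposite faces of $I$.
\end{lemma}

\begin{proof}
For a closed set $P\subset\RP^k$, define the compact set
\[
E(P)=\{x\in I:M(x)\omega=0\text{ for some }[\omega]\in P\}.
\]
Suppose that the lemma fails. Then there is $\eta>0$ such that no $E(P)$ with $\operatorname{diam}P\le\eta$ contains a continuum joining opposite faces. Indeed, otherwise a Hausdorff limit of such continua would satisfy the conclusion.

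The space $\RP^k$ has a finite cover by closed sets of diameter at most $\eta$ that splits into $k+1$ families $\mathcal P_1,\dots,\mathcal P_{k+1}$, each made of pairwise disjoint sets. For example, take a fine triangulation and the closed stars of the barycenters of its simplices in the second barycentric subdivision. Group these stars by the dimension of the simplex.

Let $P\in\mathcal P_i$. No component of $E(P)$ meets both faces $\{x_i=\pm1\}$. By the cut wire theorem \cite[Theorem 5.2]{Nad}, $E(P)$ is the disjoint union of two compact sets $E^+(P)$ and $E^-(P)$, where $E^\pm(P)$ avoids the face $\{x_i=\mp1\}$. The two closed sets
\[
X_i^\pm=\big(\{x_i=\pm1\}\times\RP^k\big)\cup\bigcup_{P\in\mathcal P_i}E^\pm(P)\times P
\]
are then disjoint. Choose a continuous function $\phi_i$ on $I\times\RP^k$ equal to $\pm1$ on $X_i^\pm$, and set
\[
S(x,\omega)=\big(\phi_1(x,[\omega]),\dots,\phi_{k+1}(x,[\omega]),\,M(x)\omega\big).
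\]
This map has no zero. Indeed, if $M(x)\omega=0$ and $[\omega]\in P\in\mathcal P_i$, then $x\in E(P)$, so $\phi_i(x,[\omega])=\pm1$.

The first $k+1$ coordinates of $S$ are even in $\omega$, and the last $k$ are odd. Hence $S$ is a section of a vector bundle of rank $2k+1$ over the $(2k+1)$-dimensional compact manifold with corners $I\times\RP^k$. Another section of the same bundle is
\[
S_0(x,\omega)=(x_1,\dots,x_{k+1},\omega_1,\dots,\omega_k).
\]
It has exactly one zero, which is transversal. The linear homotopy from $S_0$ to $S$ has no zero on the boundary, because its $i$th coordinate equals $\pm1$ on the face $\{x_i=\pm1\}$. A small transversal perturbation of this homotopy therefore has as zero set a compact $1$-manifold with exactly one boundary point. This is impossible.
\end{proof}

Let $\psi_0,\dots,\psi_k$ be independent copies of $\psi$, and let $M(x)$ be the matrix with these columns. For each fixed $\omega\in\mathbb S^k$, the field
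\begin{equation}\label{e:family}
\psi_\omega(x)=M(x)\omega
\end{equation}
has the same law as $\psi$.

\begin{proposition}\label{p:cross}
For $\eps>0$, $R\ge2$ and $1\le r<R$,
\[
p_\eps(r,R)\ge c\,(r/R)^{d-1}(\log R)^{-k/2}.
\]
\end{proposition}

\begin{proof}
Since $d\ge k+1$, we can apply Lemma \ref{l:top} in $\Lambda_R\cap(\R^{k+1}\times\{0\})$. We get a random $\omega$, and a continuum of zeros of $\psi_\omega$ joining opposite faces of $\Lambda_R$.

By \eqref{e:sup}, with probability at least $1/2$ the operator norm of $M$ is at most $H=C\sqrt{\log R}$ on $\Lambda_R$. Fix an $\eps/(2H)$-net of $\mathbb S^k$ with at most $CH^k$ points. On the event just described, the continuum lies in the open set $\{|\psi_{\omega'}|<\eps\}$ for some $\omega'$ in the net. That set then contains a path joining opposite faces of $\Lambda_R$. By a union bound over the net, $D_\eps$ contains such a path with probability at least $cH^{-k}$.

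Cover $\partial\Lambda_R$ by $C(R/r)^{d-1}$ cubes $z+\Lambda_r$. The path starts in one of them and reaches $z+\partial\Lambda_R$. A second union bound concludes the proof.
\end{proof}

\section{Small boxes are connected far}\label{s:osss}

In this section we assume (B). Fix a smooth function $\chi:\R^d\to[0,1]$ equal to $1$ on $\Lambda_{1/2}$ and supported in $\Lambda_1$. For an integer $L\ge1$, put $q_L=q\,\chi(\cdot/L)$ and $\psi_L=q_L*W$. Define
\[
\theta_n(u)=\P\big(T_{2L,nL}(\psi_L)<u\big)\quad(n\ge3),\qquad\theta_0=\theta_1=\theta_2=1,\qquad\Delta_n=\frac1n\sum_{m=0}^{n-1}\theta_m .
\]
The quantity $\theta_n(u)$ is nonincreasing in $n$ and nondecreasing in $u$.

We use the OSSS inequality \cite{OSSS}, in the form for general product spaces used in \cite{DRT}. Let an event $A$ depend on finitely many independent variables $\zeta_z$. Suppose that an algorithm determines $A$ by revealing these variables one at a time. Then
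\begin{equation}\label{e:osss}
\var(1_A)\le\sum_z\P(\zeta_z\text{ is revealed})\,\Inf_z(A).
\end{equation}
Here $\Inf_z(A)$ is the probability that $1_A$ changes when $\zeta_z$ is resampled independently.

\begin{lemma}\label{l:diff}
There is $c>0$, depending only on $d$ and $k$, such that for $n\ge3$ and almost every $u$,
\[
\theta_n'(u)\ge c\,\frac{\theta_n(u)(1-\theta_n(u))}{\Delta_n(u)}.
\]
\end{lemma}

\begin{proof}
For $z\in\Z^d$, let $Q_z=Lz+\Lambda_{L/2}$ and $Q_z^*=Lz+\Lambda_{3L/2}$. The fields $\zeta_z=q_L*(1_{Q_z}W)$ are independent and sum to $\psi_L$. Each $\zeta_z$ vanishes outside the interior of $Q^*_z$ and satisfies $\E|\zeta_z(x)|\le\sqrt k$. Write $T=T_{2L,nL}(\psi_L)$ and $A_u=\{T<u\}$.

\emph{Revealment.} Fix $j\in\{2,\dots,n\}$. To \emph{inspect} $Q_z$ means to reveal the $\zeta_{z'}$ with $|z'-z|_\infty\le1$, which determine $\psi_L$ on $Q_z$. First inspect all cubes meeting $\partial\Lambda_{jL}$. Then, as long as possible, inspect a new cube that is joined to $\partial\Lambda_{jL}$ by a path in $\{|\psi_L|<u\}\cap\Lambda_{nL}$ lying in cubes already inspected. This determines $A_u$, because every path from $\Lambda_{2L}$ to $\partial\Lambda_{nL}$ meets $\partial\Lambda_{jL}$.

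The variable $\zeta_z$ is revealed only if $Q^*_z$ meets $\partial\Lambda_{jL}$ or is joined to it in $\{|\psi_L|<u\}$. This has probability at most $\theta_m(u)$, where $m=\big||z|_\infty-j\big|$. Averaging \eqref{e:osss} over $j$ gives
\begin{equation}\label{e:rev}
\theta_n(u)(1-\theta_n(u))\le3\Delta_n(u)\sum_z\Inf_z(A_u).
\end{equation}

\emph{Influences.} Let $F$ be regular, and let $g$ be nondecreasing, with $g'$ continuous and compactly supported. Let $\psi_L^{(z)}$ be the field obtained by replacing $\zeta_z$ with an independent copy $\zeta_z'$. Interpolate by $\zeta_z\cos t+\zeta'_z\sin t$, for $0\le t\le\pi/2$. At each time, the interpolated field has the law of $\psi_L$. Its velocity has the law of $\zeta_z$ and is independent of it. Therefore
\[
\E\big|g(F(\psi_L))-g(F(\psi_L^{(z)}))\big|\le\frac\pi2\sqrt k\;\E\big[g'(F(\psi_L))\,\nu_{\psi_L}(Q^*_z)\big].
\]
Sum over $z$, noting that each point lies in at most $4^d$ of the cubes $Q^*_z$. Then let $F$ tend to $T_{2L,nL}$, using Lemma \ref{l:approx}. In the limit, the left-hand side for a given $z$ equals $\int g'(u)\Inf_z(A_u)\,du$. Hence
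\[
\int g'(u)\sum_z\Inf_z(A_u)\,du\le C\,\E[g'(T)]=C\int g'\,d\theta_n .
\]
Since $g'\ge0$ is arbitrary, $\sum_z\Inf_z(A_u)\le C\theta_n'(u)$ for almost every $u$. Combine this with \eqref{e:rev}.
\end{proof}

\begin{proposition}\label{p:far}
For every $\eps>0$ there is $\eta>0$ such that $p_\eps\big((\log R)^{3/\alpha},R\big)\ge\eta$ for all large $R$.
\end{proposition}

\begin{proof}
Since $\eps$ is arbitrary, it is enough to prove the bound at level $4\eps$. Take $L=\lceil(\log R)^{2/\alpha}\rceil$. By (B), the field $\psi-\psi_L$ has variance at most $C(\log R)^{-2}$, and its gradient has bounded variance. Lemma \ref{l:sup} gives, for every fixed $A$ and large $R$,
\begin{equation}\label{e:trunc}
\P\Big(\sup_{\Lambda_{R^A}}|\psi-\psi_L|\ge\eps\Big)\le e^{-c(\log R)^2}.
\end{equation}

Let $\ell=4d+1$, and let $\eta_0\le1/2$ be a small constant. Starting from $n_0=\lceil R\rceil$ and $u_0=3\eps$, define
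\[
\eta_{i+1}=\eta_i^{\ell},\qquad n_{i+1}=\lceil n_i/\eta_i\rceil,\qquad u_{i+1}=u_i-\frac{\eps}{2(i+1)^2}.
\]
Then $u_i\ge2\eps$ and $n_i\le n_0\prod_{j<i}\eta_j^{-2}\le n_0\,\eta_i^{-1/(2d)}$.

Suppose that $\theta_{n_0}(u_0)\le\eta_0$. We claim that
\begin{equation}\label{e:ind}
\theta_{n_i}(u_i)\le\eta_i\qquad\text{for all }i.
\end{equation}
If this holds for $i$, then for $u\le u_i$ we have $\Delta_{n_{i+1}}(u)\le2\eta_i$ and $\theta_{n_{i+1}}(u)\le1/2$. Integrating Lemma \ref{l:diff} over $[u_{i+1},u_i]$ gives
\[
\theta_{n_{i+1}}(u_{i+1})\le\exp\Big(-\frac{c\,\eps}{(i+1)^2\eta_i}\Big)\le\eta_i^\ell .
\]
The last inequality holds for all $i$ once $\eta_0$ is small enough in terms of $d$, $k$ and $\eps$. We fix such an $\eta_0$. This proves \eqref{e:ind}.

Let $i$ be the first index with $\eta_i\le R^{-4d}$, and put $R'=n_iL$. For large $R$ we have $\eta_i\ge R^{-4d\ell}$, and so $R\le R'\le R^{2\ell+2}$. Proposition \ref{p:cross} and \eqref{e:trunc} give
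\[
\theta_{n_i}(u_i)\ge p_\eps(1,R')-e^{-c(\log R)^2}\ge(R')^{-d}\ge(n_0L)^{-d}\eta_i^{1/2}>R^{-2d}\eta_i^{1/2}\ge\eta_i .
\]
This contradicts \eqref{e:ind}. Hence $\theta_{n_0}(3\eps)>\eta_0$. Using \eqref{e:trunc} again, we obtain $p_{4\eps}(2L,R)\ge\eta_0/2$. Finally, $2L\le(\log R)^{3/\alpha}$ for large $R$.
\end{proof}

\begin{corollary}\label{c:ubiq}
Fix $\eps>0$ and $\gamma\in(0,1)$, and put $r=\lceil\exp((\log R)^\gamma)\rceil$. For large $R$,
\[
p_\eps(r,3R^2)\ge1-\exp\big(-c(\log R)^{\gamma/2}\big).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{p:far}, $p_{\eps/2}(r/3,6R^2)$ is bounded away from zero. Apply Corollary \ref{c:boost}.
\end{proof}

\section{Bridges and darkening}\label{s:bridge}

For a large integer $r$, let $\mathcal J$ be the family of nonempty subsets of $\Z^d\cap\Lambda_{4dr}$ with at most $(\log r)^\kappa$ elements. Recall that $\kappa=1+d/\alpha$. Note that
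\begin{equation}\label{e:count}
|\mathcal J|\le\exp\big((\log r)^{\kappa+2}\big).
\end{equation}

\subsection{Bridges with few gaps}

The next result uses only (A).

\begin{proposition}\label{p:bridge}
Fix $\eps>0$. For large $r$, with probability at least $1-1/r$, any two points of $\Lambda_r$ are joined by a path in $D_\eps\cup(J+\Lambda_1)$ for some $J\in\mathcal J$.
\end{proposition}

\begin{proof}
For $x,y\in\Z^d\cap\Lambda_r$, let $A_{xy}$ be the set of $v\in C(\Lambda_{4dr},\R^k)$ such that a path in $\{|v|<\eps/2\}$ joins the balls $B(x,2\sqrt d)$ and $B(y,2\sqrt d)$. This set is open. We first show that
\begin{equation}\label{e:two}
\P(\psi\in A_{xy})\ge r^{-3d}.
\end{equation}

By Proposition \ref{p:cross}, with probability at least $r^{-d}$ a path in $D_{\eps/2}$ joins $\Lambda_1$ to $\partial\Lambda_{3dr}$. Stop it when it first reaches distance $|x-y|$ from its starting point. Round its two endpoints to lattice points $x',y'$, for which there are at most $Cr^d$ possibilities. Some deterministic pair $x',y'$ thus occurs with probability at least $cr^{-2d}$, and $|x'-y'|$ differs from $|x-y|$ by at most $\sqrt d$. A rigid motion maps $x'$ to $x$, and $y'$ to within $\sqrt d$ of $y$. It maps the stopped path into $B(x,3\sqrt d\,r)\subset\Lambda_{4dr}$. Isotropy now gives \eqref{e:two}.

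Let $U$ be the unit ball of the Cameron--Martin space of $\psi|_{\Lambda_{4dr}}$, and let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite{Bor} states that
\[
\P(\psi\in A+tU)\ge\Phi\big(\Phi^{-1}(\P(\psi\in A))+t\big).
\]
Take $t=2\sqrt{6d\log r}$. By \eqref{e:two}, $\P(\psi\notin A_{xy}+tU)\le r^{-3d}$. With probability at least $1-1/r$, for every pair $x,y$ we can therefore write $\psi=v+h$, with $v\in A_{xy}$ and $h\in tU$. The path given by $v$ lies in $D_\eps\cup\{|h|\ge\eps/2\}$.

Suppose that $|h(x_i)|\ge\eps/2$ at points $x_1,\dots,x_m$ taken from distinct cubes $z+\Lambda_{1/2}$, $z\in\Z^d$. Put $e_i=h(x_i)/|h(x_i)|$. By the definition of $U$ and by (A),
\[
\frac{m^2\eps^2}4\le\Big(\sum_i\langle e_i,h(x_i)\rangle\Big)^2\le t^2\var\Big(\sum_i\langle e_i,\psi(x_i)\rangle\Big)\le t^2\sum_{i,j}|K(x_i-x_j)|\le Ct^2m^{2-\alpha/d}.
\]
Hence $m\le C(\log r)^{d/\alpha}$. Let $J$ consist of the centers of all cubes on which $|h|$ reaches $\eps/2$, together with the lattice points within $3\sqrt d$ of $x$ or $y$. Then $J\in\mathcal J$. This set serves for any two points of $\Lambda_r$ whose nearest lattice points are $x$ and $y$.
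\end{proof}

\subsection{Darkening the field}

We now assume (B), and set
\[
\delta=\frac1{\log r},\qquad s=\big\lceil(\log r)^{2(\kappa+5)/\alpha}\big\rceil .
\]
Partition $\R^d$ into the cells $Q$ of the grid $s^{-1}\Z^d$, and let $y_Q$ be the center of $Q$. For a finite nonempty set $J\subset\Z^d$, define
\[
\chi_J(x)=\min\big\{1,\,(2-\dist(x,J)/s)_+\big\},\qquad
\Gamma_J(x)=\sum_Q\chi_J(y_Q)\,W(Q)\,\frac1{\vol Q}\int_Qq(x-y)\,dy .
\]
The darkened fields are
\[
\psi^{J,t}=\psi-t\,\Gamma_J,\qquad0\le t\le t_*:=1-1/s .
\]
The next lemma shows that they are not too unlikely, and that $\psi^{J,t}$ is uniformly close to $(1-t\chi_J)\psi$.

\begin{lemma}\label{l:dark}
There is $C_1$, depending only on $d$, $k$ and $\alpha$, such that the following hold for large $r$.
\begin{itemize}
\item[\rm (a)] For $J\in\mathcal J$, $0\le t\le t_*$ and every measurable $\Psi\ge0$,
\[
\E\,\Psi(\psi^{J,t})\le\exp\big((\log r)^{C_1}\big)\,\E\,\Psi(\psi).
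\]
\item[\rm (b)] With probability at least $1-1/r$,
\begin{equation}\label{e:good}
\sup_{\Lambda_{5dr}}|\psi|\le\log r\qquad\text{and}\qquad\sup_{J\in\mathcal J}\ \sup_{\R^d}|\Gamma_J-\chi_J\psi|\le\delta .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are at most $C|J|s^{2d}$ cells with $\chi_J(y_Q)\ne0$. Write $\psi$ as its conditional expectation given the variables $W(Q)$ of these cells, plus an independent remainder. Passing to $\psi^{J,t}$ leaves the remainder unchanged. It multiplies each of these variables by $1-t\chi_J(y_Q)\in[1/s,1]$.

For $0<\lambda\le1$, the density of $\mathcal N(0,\lambda^2)$ with respect to $\mathcal N(0,1)$ is at most $1/\lambda$. The density of the new law is therefore at most $s^{Ck|J|s^{2d}}$. This proves (a).

(b) Fix $J\in\mathcal J$, and put $E_J=\Gamma_J-\chi_J\psi$ and $q_x=q(x-\cdot)$. Let $\Pi$ be the orthogonal projection onto functions constant on cells, and let $\widetilde\chi$ equal $\chi_J(y_Q)$ on $Q$. Then $E_J(x)$ is the integral against $W$ of
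\[
\widetilde\chi\,(\Pi q_x-q_x)+\big(\widetilde\chi-\chi_J(x)\big)q_x .
\]
By the Poincar\'e inequality on cells, the first term has $L^2$ norm at most $Cs^{-1}\|\nabla q\|_2$. For the second term, use that $\chi_J$ is $(1/s)$-Lipschitz where $|x-y|\le\sqrt s$, and use (B) elsewhere. Its norm is at most $Cs^{-1/2}+Cs^{-\alpha/4}$. Thus
\[
\E|E_J(x)|^2\le Cs^{-\alpha/2}\le C(\log r)^{-\kappa-5}.
\]
The functions $\chi_J$ and $\widetilde\chi$ are supported in $\Lambda_{5dr}$. Hence (B) also gives $\E|E_J(x)|^2\le C|x|^{-\alpha}$ for $x\notin\Lambda_{10dr}$. Moreover, $\E|E_J(x)-E_J(x')|^2\le C|x-x'|^2$, because $\nabla q\in L^2$.

Apply Lemma \ref{l:sup} to every unit cube of $\R^d$. We obtain
\[
\P\Big(\sup_{\R^d}|E_J|>\delta\Big)\le Cr^d\exp\big(-c(\log r)^{\kappa+3}\big)+\exp(-r^{\alpha/2}).
\]
A union bound using \eqref{e:count}, together with \eqref{e:sup}, proves (b).
\end{proof}

\subsection{Separate clusters have few junctions}

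Fix $\eps>0$. Let $G_0$ be the intersection of the event of Proposition \ref{p:bridge} with \eqref{e:good}. For $z\in r\Z^d$, let $G_z$ be its translate by $z$. Then $\P(G_z)\ge1-2/r$.

Given $u\ge\eps$ and $0<a<R'$, call $z\in r\Z^d$ a \emph{junction} if $G_z$ holds and $z+\Lambda_r$ is joined by paths in $D_u$ both to $\Lambda_a$ and to $\R^d\setminus\Lambda_{R'}$. Let $\mathcal N$ be the number of junctions.

\begin{proposition}\label{p:junction}
There is $C_2\ge1$, depending only on $d$, $k$ and $\alpha$, such that for large $r$, uniformly in $u\ge\eps$, $a$ and $R'$,
\[
\E\big[\mathcal N\,1_{\{T_{a,R'}\ge u+3\delta\}}\big]\le\exp\big((\log r)^{C_2}\big).
\]
\end{proposition}

\begin{proof}
Write $\mathcal J_z=\{z+J:J\in\mathcal J\}$ and $B_z=z+\Lambda_{5dr}$. For a Lipschitz functional $F$, call $z$ \emph{effective} if $G_z$ holds and
\[
|F(\psi^{J,t_*})-F(\psi)|>2\delta\qquad\text{for some }J\in\mathcal J_z .
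\]
We claim that the expected number of effective sites is at most $\exp((\log r)^{C_2})$, for every $F$.

Suppose first that $F$ is regular. On $G_z$, for $J\in\mathcal J_z$, the bounds \eqref{e:good} give $|\Gamma_J|\le\delta+(\log r)1_{B_z}$. Differentiating in $t$, we get
\[
|F(\psi^{J,t_*})-F(\psi)|\le\delta+\log r\int_0^{t_*}\nu_{\psi^{J,t}}(B_z)\,dt .
\]
If $z$ is effective, this integral exceeds $\delta^2$ for some $J$. By Markov's inequality and Lemma \ref{l:dark}(a),
\[
\P(z\text{ is effective})\le\delta^{-2}\,|\mathcal J|\,\exp\big((\log r)^{C_1}\big)\,\E\,\nu_\psi(B_z).
\]
The cubes $B_z$ have bounded overlap, and $\nu_\psi$ has mass at most one. Summing over $z$ and using \eqref{e:count} proves the claim for regular $F$. The general case follows from Lemma \ref{l:approx} and Fatou's lemma, since the inequality defining effective sites is strict.

Now take $F=T_{a,R'}$, and let $z$ be a junction. Join its two paths by a bridge, as provided by $G_z$. This gives a path from $\Lambda_a$ to $\R^d\setminus\Lambda_{R'}$ inside $D_u\cup(J+\Lambda_1)$, for some $J\in\mathcal J_z$. By \eqref{e:good},
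\[
|\psi^{J,t_*}|\le(1-t_*\chi_J)|\psi|+\delta\qquad\text{on }\R^d .
\]
On $D_u$, the right-hand side is less than $u+\delta$. On $J+\Lambda_1$ we have $\chi_J=1$, so it is at most $(\log r)/s+\delta<u+\delta$. Hence $F(\psi^{J,t_*})<u+\delta$. If $F(\psi)\ge u+3\delta$, every junction is therefore effective.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{From one scale to the next}

Assume (B), and fix $\gamma=1/(2C_2)$. For large $R$ put
\[
r(R)=\big\lceil\exp((\log R)^\gamma)\big\rceil,\qquad\delta(R)=1/\log r(R).
\]

\begin{lemma}\label{l:step}
Fix $\eps>0$. For large $R$, uniformly in $u\ge\eps$ and $0<a\le r(R)$,
\[
p_{u+4\delta(R)}(a,R^2)\ge p_u(a,R)-\exp\big(-c(\log R)^{\gamma/2}\big).
\]
\end{lemma}

\begin{proof}
Write $r=r(R)$, $\delta=\delta(R)$ and $N=\lceil\sqrt R\rceil$. Call a site $z\in r\Z^d$, and also the cube $z+\Lambda_r$, \emph{good} if $G_z$ holds and a path in $D_\eps$ joins $z+\Lambda_r$ to $z+\partial\Lambda_{3R^2}$. Let $V_z$ be the union of the components of $D_{u+\delta}$ that meet $z+\Lambda_a$. Call $z$ \emph{poor} if it is good and $V_z$ meets fewer than $N$ good cubes.

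We must bound the probability of the event
\[
A=\{T_{a,R}<u\}\cap\{T_{a,R^2}\ge u+4\delta\}.
\]
We distinguish three cases.

\emph{The site $0$ is not good.} By Corollary \ref{c:ubiq}, this has probability at most $2/r+\exp(-c(\log R)^{\gamma/2})$.

\emph{The site $0$ is poor.} Each point $x$ belongs to $V_z$ for fewer than $N$ poor sites $z$. Indeed, otherwise the component of $x$ would meet $N$ good cubes while lying in $V_z$ for a poor $z$. By stationarity under $r\Z^d$,
\begin{equation}\label{e:mtp}
\E\big[\vol(V_0)\,1_{\{0\text{ is poor}\}}\big]=\int_{[0,r)^d}\E\,\#\{z\text{ poor}:x\in V_z\}\,dx\le Nr^d .
\end{equation}
By \eqref{e:sup}, we have $|\nabla\psi|\le\log R$ on $\Lambda_{2R}$ with probability at least $1-1/R$. If this holds and $T_{a,R}<u$, then $V_0$ contains the $(\delta/\log R)$-neighborhood of a path of diameter at least $R/2$. In that case $\vol(V_0)\ge cR(\log R)^{-2d}$. Since $r=R^{o(1)}$, \eqref{e:mtp} and Markov's inequality give
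\[
\P(A,\ 0\text{ is poor})\le R^{-1/3}.
\]

\emph{The site $0$ is good and not poor.} On $A$, the set $V_0$ lies in $\Lambda_{R^2}$ and meets at least $N$ good cubes $z+\Lambda_r$. Each of these has $|z|_\infty\le R^2+r$, so $z+\partial\Lambda_{3R^2}$ lies outside $\Lambda_{R^2}$. Each such $z$ is thus a junction for the level $u+\delta$ and the radii $a$ and $R^2$. By Proposition \ref{p:junction},
\[
\P(A,\ 0\text{ is good and not poor})\le\frac{\exp((\log r)^{C_2})}N\le\frac{\exp(2\sqrt{\log R})}{\sqrt R}\le R^{-1/3}.
\]
Adding the three bounds proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Theorem \ref{t:second}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eps>0$, and let $R_0$ be large. Put
\[
a=r(R_0),\qquad R_{n+1}=R_n^2,\qquad u_0=\eps,\qquad u_{n+1}=u_n+4\delta(R_n).
\]
We have $\delta(R_n)\le(2^n\log R_0)^{-\gamma}$. Hence $u_n\le2\eps$ for all $n$, provided that $R_0$ is large. Use Corollary \ref{c:ubiq} at the initial scale, and Lemma \ref{l:step} at each later step. For every $n$ we obtain
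\[
p_{2\eps}(a,R_n)\ge p_{u_n}(a,R_n)\ge1-\beta(R_0),\qquad\beta(R_0):=2\sum_{j\ge0}\exp\big(-c(2^j\log R_0)^{\gamma/2}\big).
\]
The events $\{T_{a,R_n}<2\eps\}$ decrease with $n$. So, with probability at least $1-\beta(R_0)$, paths in $D_{2\eps}$ join $\Lambda_a$ to $\partial\Lambda_{R_n}$ for every $n$.

The compact set $\{|\psi|\le2\eps\}\cap\Lambda_a$ is covered by finitely many components of the open set $D_{3\eps}$. On the event above, one of them is unbounded. Since $\beta(R_0)\to0$ as $R_0\to\infty$, the set $D_{3\eps}$ has an unbounded component almost surely. Apply this along a sequence $\eps\to0$, and use that $D_\eps$ increases with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:second}]
Proposition \ref{p:cross} gives $p_{\eps/2}(R/3,4R)\ge c(\log R)^{-k/2}$. Corollary \ref{c:boost} then gives
\[
1-p_\eps(R,2R)\le C(\log R)^{k/2}e^{-c\sqrt{\log R}},
\]
which proves (i). Part (ii) is Proposition \ref{p:bridge}. Part (iii) is proved in Appendix A.
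\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Theorem \ref{t:second}(iii)]
We use the family \eqref{e:family}. We show that a long piece of the continuum from Lemma \ref{l:top} survives a polynomially small change of $\omega$. Put
\[
H=\log R,\qquad\eta=R^{-d-1},\qquad N=k(d+1)+1 .
\]
By \eqref{e:sup}, with probability tending to one, $M$ and its derivatives of order at most two are bounded by $H$ on $\Lambda_{2R}$. We work on this event. Call $x\in\Lambda_R$ \emph{$\omega$-singular} if $\psi_\omega(x)=0$ and the least singular value of the $k\times d$ matrix $\nabla\psi_\omega(x)$ is less than $\eta$.

\emph{There are few singular points.} Suppose that, for some $\omega$, there are $N$ singular points at mutual distances at least $\sqrt R$. Move $\omega$ and these points to fixed $\eta$-nets of $\mathbb S^k$ and $\Lambda_R$. At each new point, the value of the new field and the least singular value of its gradient are at most $C\eta H$.

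At one given point this has probability at most $C(\eta H)^k(\eta H)^{d-k+1}$. Indeed, the value and the gradient are independent, and the gradient is a multiple of a standard Gaussian matrix. By (A) and interpolation, the derivatives of $K$ tend to zero at infinity. The joint density of the values and gradients at the $N$ points is thus at most a constant times the product of the corresponding Gaussian densities with doubled variances. The total probability is therefore at most
\[
C\eta^{-k}(R/\eta)^{dN}(\eta H)^{(d+1)N}=CR^{-1}H^{(d+1)N}\longrightarrow0 .
\]
With probability at least $1/2$, the $\omega$-singular points are hence covered by $N-1$ balls of radius $\sqrt R$, for every $\omega$.

\emph{A stable piece.} Take $\omega$ and the continuum given by Lemma \ref{l:top}, joining the faces $\{x_i=\pm R\}$. Between these faces there is a closed slab of width $R/N$, orthogonal to the $i$th axis, that contains no $\omega$-singular point. By the cut wire theorem, the continuum has a subcontinuum $\mathcal C$ in this slab joining its two sides.

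Let $\omega'\in\mathbb S^k$ satisfy $|\omega'-\omega|\le R^{-2d-3}$. For $x\in\mathcal C$, let $P_x$ be the Moore--Penrose right inverse of $\nabla\psi_\omega(x)$. It is continuous in $x$, and $\|P_x\|\le1/\eta$. On the ball of radius $\varrho=R^{-2d-5/2}$ in $\R^k$, consider the map
\[
w\longmapsto w-\psi_{\omega'}(x+P_xw).
\]
Its value at $0$ has norm at most $HR^{-2d-3}\le\varrho/2$. Its derivative has norm at most
\[
CH\big(R^{-2d-3}+\varrho/\eta\big)/\eta\le1/2 .
\]
It is therefore a contraction of the ball, and its fixed point $w(x)$ is continuous in $x$. The map $x\mapsto x+P_xw(x)$ moves points by at most $\varrho/\eta\le1$. It sends $\mathcal C$ to a continuum of zeros of $\psi_{\omega'}$ in $\Lambda_{R+1}$, of diameter at least $R/N-2$.

Take a union bound over an $R^{-2d-3}$-net of $\mathbb S^k$, and over the $CR^d$ translates of $\Lambda_1$ that cover $\Lambda_{R+1}$. With probability at least $cR^{-k(2d+3)-d}$, the set $\mathcal Z$ has a component that meets $\Lambda_1$ and has diameter at least $R/N-2$. Replacing $R$ by $2NR$ gives the result, with $b=k(2d+3)+d+1$.
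\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{BG} V. Beffara and D. Gayet. Percolation of random nodal lines. \emph{Publ. Math. IH\'ES} 126 (2017).

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.} 31 (2003).

\bibitem{BT} I. Benjamini and V. Tassion. Homogenization via sprinkling. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).

\bibitem{B77} M. V. Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A} 10 (1977).

\bibitem{B02} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. \emph{J. Phys. A} 35 (2002).

\bibitem{BD} M. V. Berry and M. R. Dennis. Phase singularities in isotropic random waves. \emph{Proc. R. Soc. Lond. A} 456 (2000).

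\bibitem{BS} E. Bogomolny and C. Schmit. Percolation model for nodal domains of chaotic wave functions. \emph{Phys. Rev. Lett.} 88 (2002), 114102.

\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975).

\bibitem{Cha} S. Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{DEL} F. Dalmao, A. Estrade and J. R. Le\'on. On 3-dimensional Berry's model. \emph{ALEA} 18 (2021).

\bibitem{DM} V. Dewan and S. Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185 (2023).

\bibitem{DNPR} G. Dierickx, I. Nourdin, G. Peccati and M. Rossi. Small scale CLTs for the nodal length of monochromatic waves. arXiv:2005.06577.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023).

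\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Exponential decay of connection probabilities for subcritical Voronoi percolation in $\R^d$. \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem{DRRV} H. Duminil-Copin, A. Rivera, P.-F. Rodriguez and H. Vanneuville. Existence of an unbounded nodal hypersurface for smooth Gaussian fields in dimension $d\ge3$. \emph{Ann. Probab.} 51 (2023).

\bibitem{HW} W. Hurewicz and H. Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{Kar} R. Karasev. Covering dimension using toric varieties. \emph{Topology Appl.} 177 (2014).

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{Mui} S. Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. \emph{Ann. Probab.} 52 (2024).

\bibitem{MRV} S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. K\"ohler-Schindler. The phase transition for planar Gaussian percolation models without FKG. \emph{Ann. Probab.} 51 (2023).

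\bibitem{MV} S. Muirhead and H. Vanneuville. The sharp phase transition for level set percolation of smooth planar Gaussian fields. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

\bibitem{Nad} S. B. Nadler. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{NC} A. Nahum and J. T. Chalker. Universal statistics of vortex lines. \emph{Phys. Rev. E} 85 (2012), 031141.

\bibitem{NPR} I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. \emph{Comm. Math. Phys.} 369 (2019).

\bibitem{OSSS} R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. \emph{Proc. 46th IEEE FOCS} (2005).

\bibitem{ODFP} K. O'Holleran, M. R. Dennis, F. Flossmann and M. J. Padgett. Fractality of light's darkness. \emph{Phys. Rev. Lett.} 100 (2008), 053902.

\bibitem{PGMP} S. Pilati, S. Giorgini, M. Modugno and N. Prokof'ev. Dilute Bose gas with correlated disorder: a path integral Monte Carlo study. \emph{New J. Phys.} 12 (2010), 073003.

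\bibitem{RV} A. Rivera and H. Vanneuville. The critical threshold for Bargmann--Fock percolation. \emph{Ann. H. Lebesgue} 3 (2020).

\bibitem{Sev} F. Severo. Sharp phase transition for Gaussian percolation in any dimension. \emph{Ann. H. Lebesgue} 5 (2022).

\bibitem{ST} M. Stecconi and A. P. Todino. Statistics on Yau's conjecture: Variance asymptotics. arXiv:2607.09946.

\bibitem{TD} A. J. Taylor and M. R. Dennis. Geometry and scaling of tangled vortex lines in three-dimensional random wave fields. \emph{J. Phys. A} 47 (2014), 465101.

\bibitem{VV} T. Vachaspati and A. Vilenkin. Formation and evolution of cosmic strings. \emph{Phys. Rev. D} 30 (1984).

\end{thebibliography}

\end{document}
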